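# Max-Min Ant Systems on Linear Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long the Max-Min Ant Systems MMAS and MMAS\* take to maximize a linear function of $n$ bits. These algorithms sample from a vector of pheromones, which evaporate at rate $\rho$ and are reinforced by the best solution found so far. Kötzing, Neumann, Sudholt and Wagner (2011) proved an expected optimization time of $O(n\log n+n/\rho)$ for equal weights. For arbitrary weights they obtained $O((n^3\log n)/\rho)$, and the true order was left open.

We prove the bound $O(n\log n+n/\rho)$ for every linear function, every $\rho\in(0,1]$ and every initial state. Unless $\rho$ is exponentially small, this is optimal up to a factor $O(\log(2/\rho))$. We also answer a question of the same authors: the time is $o(n/\rho)$ for all linear functions once $1/\rho$ is superpolynomial in $n$.

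## 1 Introduction

Many search heuristics keep a summary of their past successes and let it fade. In ant colony optimization this summary consists of pheromones, and the speed of fading is the main tuning parameter. Slow fading preserves information, but it also makes the algorithm sample near solutions that it has already discarded. How much time can this lag cost? We answer this question for linear functions, the standard test class in the runtime analysis of search heuristics.

Informally, the algorithm stores an incumbent solution and one probability for each bit. It draws a new solution from these probabilities, keeps the better of the two, and moves the probabilities a fraction $\rho$ of the way toward the winner. Two examples show the range of behavior.

*Example 1 - OneMax.* All weights are equal. There are at most $n$ strict improvements, and each adds at least one correct bit.

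*Example 2 - BinVal.* Bit $i$ has weight $2^{n-i}$. A gain in one bit outweighs any loss in the later bits. Wrong values can therefore enter the incumbent and be reinforced, and the incumbent can keep changing before the pheromones catch up.

**Preview of main results.** The cost of the lag is additive. For all weights, the algorithm needs the $O(n\log n)$ steps of its memoryless version ($\rho=1$), plus $O(1/\rho)$ steps per bit.

### 1.1 The Model

Let $n\ge2$, $b=1/n$, $\rho\in(0,1]$ and $f(x)=\sum_iw_ix_i$. The state at time $t=0,1,\dots$ consists of the *pheromones* $p(t)\in[b,1-b]^n$ and the *incumbent* $x(t)\in\{0,1\}^n$. A step has three parts.

1. Draw a sample $y(t)$ with independent bits, where $\mathbb P(y_i(t)=1)=p_i(t)$.
2. MMAS *accepts* it if $f(y(t))\ge f(x(t))$, and MMAS\* if $f(y(t))>f(x(t))$. Set $x(t+1)=y(t)$ upon acceptance, and $x(t+1)=x(t)$ otherwise.
3. Let $p_i(t+1)$ be the point of $[b,1-b]$ nearest to $(1-\rho)p_i(t)+\rho x_i(t+1)$.

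We assume that all $w_i>0$. A negative weight is handled by relabeling the bit. Bits of weight zero can be deleted, because our upper bounds only use that there are at most $n$ bits.

For MMAS\* we also count $y(t)=x(t)$ as accepted, which does not change the process. For both algorithms, acceptance then means $y(t)-x(t)\in\mathcal A$, for a fixed increasing set $\mathcal A\subset\{-1,0,1\}^n$.

### 1.2 Performance Metric

The *deficit* $F(t)=\sum_iw_i-f(x(t))$ is non-increasing. The *optimization time* is $T=\min\{t:F(t)=0\}$. In the *standard start*, all pheromones equal $1/2$ and the first sample is always accepted. We encode this by $x(0)=0$.

A bit with $w_i>F(t)$ equals one in the incumbent from time $t$ on. A bit that keeps its value for $\lceil(\ln n)/\rho\rceil$ steps has its pheromone at the corresponding border. Since $(1-b)^n\ge1/4$, the expected wait for an acceptance, from any state, is at most
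$$\ell=\lceil(\ln n)/\rho\rceil+4 .$$

### 1.3 Notation

The letters $c,C$ denote positive absolute constants, which may change from line to line. The product measure with means $p$ is $\mathrm{Ber}(p)$. A function on $\{0,1\}^n$ is *increasing* if it is non-decreasing in each coordinate. Its increment in coordinate $i$ is denoted by $\partial_i$. We write $a^+=\max\{a,0\}$ and $a^-=(-a)^+$.

## 2 Main Results

All results hold for both MMAS and MMAS\*.

**Theorem 2.1 (Optimization Time).** *For every linear function, every $\rho\in(0,1]$ and every initial state,*
$$\mathbb E\,T\le C\,(n\log n+n/\rho).$$

The next theorem describes the dependence on $\rho$ more closely.

**Theorem 2.2 (Dependence on the Evaporation Rate).** *Consider the standard start, with $n$ sufficiently large.*

1. *If $2^{-n}\le\rho\le1/n$, then every linear function satisfies*
$$\mathbb E\,T\le \frac{C\,n\log n}{\rho\log(1/\rho)} .$$
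2. *For BinVal, $\mathbb E\,T\ge cn/(\rho\log(2/\rho))$ if $\rho\ge2^{-cn}$, and $\mathbb E\,T\ge cn\log n$ if $\rho\ge4/\ln n$.*

### 2.1 Implications of the Theorems

**A short memory is free.** For $\rho\ge4/\ln n$, the worst case over linear functions is $\Theta(n\log n)$, as it is without memory.

**A long memory has a nearly linear cost.** For all $\rho\ge2^{-cn}$, Theorem 2.1 is within a factor $O(\log(2/\rho))$ of the worst case. The term $n/\rho$ is not exactly attained, since Theorem 2.2 gives $o(n/\rho)$ when $2^{-n}\le\rho\le n^{-\omega(1)}$.

**Recovery from any state.** Theorem 2.1 also bounds the time to re-optimize after an arbitrary change of the weights. Applying Markov's inequality repeatedly gives $\mathbb P\big(T>Ck(n\log n+n/\rho)\big)\le2^{-k}$ for all integers $k\ge1$.

## 3 Related Literature

The Max-Min Ant System is due to Stützle and Hoos (2000). The versions above were analyzed by Gutjahr and Sebastiani (2008) and Neumann, Sudholt and Witt (2009). Their general bounds grow with the number of function values, which can be $2^n$ for a linear function.

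The closest work is Kötzing et al. (2011). They prove $O((n^3\log n)/\rho)$ for all linear functions, which to our knowledge is still the best general bound. They also prove $O(n\log n+n/\rho)$ for OneMax and $O(n^2+n/\rho)$ for BinVal. They leave open the extension of their OneMax argument to arbitrary weights, even to reach $O(n^2+(n\log n)/\rho)$. For BinVal they obtain in addition $O(n^2\rho^{-\delta}+n/(\rho\log(1/\rho)))$ for each $\delta>0$, and they ask whether all linear functions take time $o(n/\rho)$ for very small $\rho$. We use their weighted pheromone sum in Section 5 and their fitness levels in Section 8.

For $\rho=1$, MMAS is the (1+1) evolutionary algorithm. Its $\Theta(n\log n)$ time on linear functions is due to Droste, Jansen and Wegener (2002), with later refinements by Doerr and Goldberg (2013) and Witt (2013). Like Doerr and Goldberg, we cut the weights into blocks and use $f$ itself as the potential where the weights are comparable. These analyses need every sample to be a small mutation of the incumbent, which fails for small $\rho$.

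On the technical side, Doerr and Zheng (2020) compare selected bits with neutral ones in related algorithms, and Kaufmann et al. (2022) apply Harris' inequality to an evolutionary algorithm. We use that inequality through a covariance comparison of the kind found in Newman (1980). Our anti-concentration bounds follow the characteristic function method of Esseen (1966).

## 4 Proof Overview

We sort the bits by weight and fix them permanently, $\varepsilon n$ at a time. Each of these boundedly many stages passes through two regimes.

1. *(Flat regime, Section 5.)* The deficit has to fall by a factor polynomial in $n$. At each step, either the pheromones lag behind the incumbent and are catching up quickly, or the incumbent improves at rate $\Omega(F/n)$.
2. *(Steep regime, Section 6.)* At most $\varepsilon n$ bits matter, but their weights are unrestricted. We follow a weighted sum of pheromones along the times of acceptance. Its expected change splits into a gain from selection and a loss at the upper border.

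The main step is in the second regime. The chance that a sample is accepted and survives $j$ steps is an increasing function of the sample. This lets us show that all fluctuation of the sampled fitness around the incumbent's fitness, which we call *noise*, is paid for by gain. The loss is only an $O(\varepsilon)$ fraction of the noise. When there is little noise, single-bit improvements are accepted at their usual rate.

Section 7 combines the regimes, and Section 8 proves Theorem 2.2. Three elementary tools are stated in Appendix A.

## 5 The Flat Regime

**Proposition 5.1.** *Let $\eta>0$ and $F(0)\le n^3\eta$. The expected time until $F<\eta$ is at most $C(n\log n+n/\rho)$.*

Put $q=p/(1-b)$ and $R=\sum_iw_i(1-q_i)$. Let $z\sim\mathrm{Ber}(q)$ and $X=\sum_iw_i(z_i-q_i)$. In this section, $\sigma=\sigma(\Lambda)$ is the scale that Lemma A.2 assigns to the weights $w$. The following lemma is proved in Appendix B.

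**Lemma 5.2.** *If $\Lambda/2<R\le2\Lambda$, then $\mathbb E(X-\sigma/8)^+\ge c\Lambda/n$.*

*Proof of Proposition 5.1.* After $\ell$ steps, every bit with $w_i>F(0)$ has $q_i=1$, so $R\le n^4\eta$. Restart the clock there.

The update rule gives $q(t+1)\ge(1-\rho)q(t)+\rho x(t+1)$ coordinatewise. Define
$$\bar R(0)=\max\{R(0),F(0)\},\qquad \bar R(t+1)=(1-\rho)\bar R(t)+\rho F(t+1).$$
Then $\bar R$ is non-increasing, and $\bar R\ge\max\{R,F\}$ at all times.

Suppose that $\Lambda<\bar R\le2\Lambda$. If $\bar R-F>\sigma/8$, then $\bar R$ falls by at least $\rho\sigma/8$ in the next step.

Now let $\bar R-F\le\sigma/8$. A sample is obtained from $z$ by zeroing each bit independently with probability $b$. With probability at least $1/4$, no bit is zeroed. Hence $F$ falls in expectation by at least $\frac14\mathbb E(X+F-R)^+$. If $R>\Lambda/2$, this is at least $c\Lambda/n$ by Lemma 5.2. If $R\le\Lambda/2$, it is at least $(F-R)/4\ge\Lambda/16$.

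So the non-increasing quantity $\bar R+F\le4\Lambda$ has expected decrement at least $c\min\{\rho\sigma,\Lambda/n\}$. The expected time with $\bar R\in(\Lambda,2\Lambda]$ is therefore at most $C(n+\Lambda/(\rho\sigma))$. Sum over the $O(\log n)$ dyadic values of $\Lambda$ between $\eta/2$ and $n^4\eta$, using Lemma A.2. ∎

## 6 The Steep Regime

A bit is *heavy* if $w_i\ge1$, and *light* otherwise. It is *negligible* if $w_i\le n^{-2}$. It is *frozen* if it is heavy, $w_i>F(0)$ and $p_i(0)=1-b$. A frozen bit never changes its incumbent value or its pheromone.

**Proposition 6.1.** *There are absolute constants $\varepsilon>0$ and $n_0$ with the following property. Suppose that $n\ge n_0$, and that at most $\varepsilon n$ bits are neither frozen nor negligible. Then the expected time until the incumbent has a one in every heavy position is at most $C(n\log n+n/\rho)$.*

We take $\varepsilon$ small and then $n_0$ large. The constants $c,C$ in the lemmas below do not depend on these choices. Define
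$$g_i=\min\{w_i,1\},\qquad \Phi(p)=\sum_ig_i(1-b-p_i)\in[0,n].$$
The hypothesis gives
$$b\sum_{i\text{ not frozen}}g_i\le2\varepsilon. \tag{1}$$

### 6.1 Epochs and Their Basic Properties

In a state $(p,x)$, call bit $i$ *capped* if $1-p_i<2b$. Put $r_i=1$ for capped bits and $r_i=p_i$ for the others. The *clean sample* is $z\sim\mathrm{Ber}(r)$. It stochastically dominates the true sample $y$.

The law of $y_i$ is a mixture in which the law of $z_i$ has weight $1-2b$. As $(1-2b)^n\ge1/16$ for $n\ge4$,
$$\mathbb P(y\in\cdot)\ge\tfrac1{16}\,\mathbb P(z\in\cdot). \tag{2}$$
Let $a$ and $\tilde a$ be the acceptance probabilities of $y$ and $z$. With $\Delta=f(z)-f(x)$, define the *noise* by
$$N^\pm=\mathbb E\min\{\Delta^\pm,1\},\qquad N=N^++N^-.$$

Let $t_0<t_1<\cdots$ be the times of acceptance. Let $\mathcal G_k$ be the history up to $t_k$, including the fact that $y(t_k)$ is accepted but not its value. *Epoch $k$* has length $H=t_{k+1}-t_k$ and *base* $(p,x^\circ)=(p(t_k),x(t_k))$.

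Within an epoch we write $u_i=1-p_i$, $s_j=(1-\rho)^j$ and $A=\{x:x-x^\circ\in\mathcal A\}$. Brackets $\langle\cdot\rangle$ denote expectation over $x\sim\mathrm{Ber}(p)$. Given $\mathcal G_k$, the new incumbent $x$ has law $\mathrm{Ber}(p)$ conditioned on $A$. At *age* $j\le H$, that is, at time $t_k+j$, the pheromones $p^j$ satisfy
$$|p^j_i-x_i|=\max\{s_j|p_i-x_i|,\,b\}. \tag{3}$$

For a function $Q$ of the state, let $Q_0$ be its value at the base, and let $Q_j(x)=Q(p^j,x)$ for $j\ge1$. Define the *survival weights*
$$S_j(x)=\frac{\mathbf 1_A(x)}{a_0}\prod_{l=1}^{j-1}(1-a_l(x))\quad(j\ge1),\qquad S_0=S_1 .$$
Thus $S_j$ is the density, relative to $\mathrm{Ber}(p)$, of the incumbent on the event $\{H\ge j\}$. On $\{H=j\}$ the density is $S_ja_j$. Consequently, for $Q\ge0$,
$$\mathbb E\Big[\sum_{t_k<t\le t_{k+1}}Q(t)\,\Big|\,\mathcal G_k\Big]=\sum_{j\ge1}\langle S_jQ_j\rangle=\mathbb E\Big[\frac{Q(t_{k+1})}{a(t_{k+1})}\,\Big|\,\mathcal G_k\Big]. \tag{4}$$

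**Lemma 6.2.** *For $j\ge1$, the functions $S_j$, $S_j(1-\tilde a_j)$ and $S_{j+1}-\frac1{16}S_j(1-\tilde a_j)$ are increasing.*

*Proof.* Let $y'$ be any random string with independent bits, such that the law of $y'_i$ depends on $x$ only through $x_i$. Then $y'_i-x_i\ge0$ when $x_i=0$, and $y'_i-x_i\le0$ when $x_i=1$. Since $\mathcal A$ is increasing, $\mathbb P(y'-x\notin\mathcal A)$ is increasing in $x$.

Apply the mixture decomposition behind (2) to each bit. This writes $1-a_j$ as a convex combination of such increasing functions, in which $1-\tilde a_j$ has weight at least $1/16$. The claims follow, because products of non-negative increasing functions are increasing. ∎

We next split the change of $\Phi$ into gain and loss. Put
$$\lambda_{ij}=s_j\mathbf 1\{s_ju_i\ge2b\},\qquad \lambda'_{ij}=\min\{\lambda_{ij},\,(s_j-b/u_i)^+/\rho\}.$$
Then $\lambda_{ij}/2\le\lambda'_{ij}\le\lambda_{ij}$, and $\lambda'_{ij}=\lambda_{ij}$ when $\rho\le1/2$. By (3),
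$$p^{j+1}_i-p^j_i=\rho\lambda'_{ij}(x_i-p_i)-\rho(s_j-\lambda'_{ij})p_i(1-x_i)+\beta_{ij},\qquad \beta_{ij}\ge0. \tag{5}$$
Indeed, for $x_i=1$, the term $\beta_{ij}$ is zero if $s_ju_i\ge2b$, and is the whole increment otherwise. For $x_i=0$, it equals $(b-s_{j+1}p_i)^+-(b-s_jp_i)^+$.

Hence $\Phi(p^j)-\Phi(p^{j+1})=\rho L_j-\rho M_j+B_j$, where
$$L_j=\sum_ig_i\lambda'_{ij}(x_i-p_i),\qquad M_j=\sum_ig_i(s_j-\lambda'_{ij})p_i(1-x_i),\qquad B_j=\sum_ig_i\beta_{ij}.$$
We also have
$$\sum_{l<j}B_l\ \ge\ \nu_j:=\sum_ig_i(1-x_i)(b-s_jp_i)^+. \tag{6}$$

The *gain* and the *loss* of epoch $k$ are
$$G_k=\sum_{j\ge0}\langle S_{j+1}(\rho L_j+B_j)\rangle,\qquad D_k=\rho\sum_{j\ge0}\langle S_jM_j\rangle .$$
By Harris' inequality, each bit contributes a non-negative amount to $\langle S_{j+1}L_j\rangle$.

Condition on $\mathcal G_0$, and let $K\ge1$ be a bounded stopping time for $(\mathcal G_k)$. Define the totals
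$$\mathbf G=\mathbb E\Big[\Phi(t_K)+\sum_{k<K}G_k\Big],\quad \mathbf D=\mathbb E\sum_{k<K}D_k,\quad \mathbf N=\rho\,\mathbb E\sum_{t_0<t\le t_K}N(t),\quad \mathbf T=\mathbb E[t_K-t_0].$$
All four are finite. Since $S_{j+1}\le S_j$, summing the changes of $\Phi$ gives
$$\mathbf G\le\Phi(t_0)+\mathbf D. \tag{7}$$

### 6.2 Noise Is Paid for by Gain

**Lemma 6.3.** $\mathbf N\le C(\mathbf G+\mathbf D)$.

*Proof.* Let $\kappa$ be the projection of $\mathbb R$ onto $[-1,1]$.

*Step 1: selection at acceptance.* In any state, put
$$\Gamma=\tilde aN^-+(1-\tilde a)N^+=\operatorname{Cov}\big(\kappa(\Delta),\mathbf 1\{z\text{ is accepted}\}\big).$$
Let $\gamma=\langle S_1L_0\rangle$, computed for an epoch with this state as its base. The increment of $\kappa(\Delta)$ in $z_i$ is at most $2g_i$. So Proposition A.1 and (2) give
$$\Gamma\le32\sum_{i\text{ not capped}}g_ip_iu_i\langle\partial_i\mathbf 1_A\rangle\le64\,a\gamma .$$
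We have $\rho\gamma(t_k)\le G_k$, and also $\gamma\le\sum_ig_i\lambda_{i0}u_i\le2\Phi$. By (4),
$$\rho\,\mathbb E\sum_{t_0<t\le t_K}\Gamma(t)\le64\rho\,\mathbb E\sum_{k=1}^K\gamma(t_k)\le128\,\mathbf G. \tag{8}$$

*Step 2: a reversible comparison.* Fix an epoch and an age $j\ge1$. Obtain $x'$ from $x$ by resampling each bit $i$ from $\mathrm{Ber}(p_i)$, independently with probability $\lambda_{ij}$. Put
$$\hat N_j^\pm(x)=\mathbb E\big[\min\{(f(x')-f(x))^\pm,1\}\mid x\big],\qquad \phi_j=\hat N_j^--\hat N_j^+ .$$
Under $x\sim\mathrm{Ber}(p)$, the pair $(x,x')$ is exchangeable, so $\langle\phi_j\rangle=0$. The bit $x_i$ affects $f(x)-f(x')$ only when it is resampled. Hence $0\le\partial_i\phi_j\le2g_i\lambda_{ij}\le4g_i\lambda'_{ij}$. By Proposition A.1,
$$0\le\langle S\phi_j\rangle\le4\langle SL_j\rangle\qquad\text{for every increasing }S. \tag{9}$$

Let $z\sim\mathrm{Ber}(r)$ be the clean sample at age $j$. Let $z'$ have independent bits with means $r_i-(1-x_i)(b-s_jp_i)^+$. We compare the means of $x'_i$, $z'_i$ and $z_i$.

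- If $x_i=1$, all three equal $1-\lambda_{ij}u_i$.
- If $x_i=0$ and the bit is not capped at age $j$, they are $\lambda_{ij}p_i$, $s_jp_i$ and $\max\{s_jp_i,b\}$.
- If $x_i=0$ and the bit is capped, they are $0$, $1$ and $1$. In this case $s_jp_i>1/2$.

So we can couple $x'\le z'\le z$, with expected $g$-weighted differences at most $2M_j$ and $\nu_j$ respectively. Also, the law of $z$ is at least $(1-b)^n\ge1/4$ times the law of $z'$. It follows that
$$N_j^--N_j^+\le\phi_j,\qquad N_j^+\le\hat N_j^++2M_j+\nu_j,\qquad \hat N_j^-\le4N_j^-+2M_j. \tag{10}$$

*Step 3: downward noise.* We use the identity $N^-=\Gamma+(1-\tilde a)(N^--N^+)$. By (9), (10) and Lemma 6.2,
$$\langle S_jN_j^-\rangle\le\langle S_j\Gamma_j\rangle+4\langle S_j(1-\tilde a_j)L_j\rangle\le\langle S_j\Gamma_j\rangle+64\langle S_{j+1}L_j\rangle. \tag{11}$$

*Step 4: upward noise.* We have $N^+\le\Gamma+\tilde aN^+$. By (9), $\langle S_j\hat N_j^+\rangle\le\langle S_j\hat N_j^-\rangle$. With (10), this gives
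$$\langle S_jN_j^+\rangle\le\langle S_j\Gamma_j\rangle+4\langle S_jN_j^-\rangle+4\langle S_jM_j\rangle+\langle S_j\tilde a_j\nu_j\rangle. \tag{12}$$
By (2) and (6),
$$\sum_{j\ge1}\langle S_j\tilde a_j\nu_j\rangle\le16\,\mathbb E[\nu_H\mid\mathcal G_k]\le16\,G_k.$$
Multiply (11) and (12) by $\rho$, sum over $j\ge1$ and $k<K$, and apply (8). ∎

### 6.3 The Loss Is a Small Fraction of the Noise

**Lemma 6.4.** $\mathbf D\le C(1+\varepsilon\mathbf N+\rho n^{-2}\mathbf T)$.

*Proof.* Fix an epoch and a bit $i$. A superscript $0$ or $1$ on a function of $x$ means that $x_i$ is set to that value. Define
$$\Theta_i=g_ip_i\sum_{j\ge0}s_j\langle S_j^0\rangle .$$

The contribution of bit $i$ to $\langle S_jM_j\rangle$ is $g_ip_ie_j\langle S_j^0\rangle$, where $e_j=(s_j-\lambda'_{ij})u_i$. Let $j_0$ be the first age with $s_ju_i<2b$. Then $e_j=0$ for $j<j_0-1$, while $e_{j_0-1}\le b$ if $j_0\ge1$, and $e_j\le2bs_{j-j_0}$ for $j\ge j_0$. Since $S_j^0$ is non-increasing in $j$,
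$$D_k\le3\rho b\sum_i\Theta_i. \tag{13}$$

We have $\langle S_j^0\rangle\le\langle S_j\rangle\le1$. So $\Theta_i\le1/\rho$, and in particular $D_0\le3$. A negligible bit has $\Theta_i\le2n^{-2}\mathbb E[H\mid\mathcal G_k]$. A frozen bit has $\Theta_i=0$. For the at most $\varepsilon n$ remaining bits, we show that
$$\Theta_i\le33\,N_0/a_0+2\sum_{j\ge1}\langle S_jN_j\rangle. \tag{14}$$
Summing over $1\le k<K$, with (4) and (13), then proves the lemma.

Consider first the term $j=0$. Suppose that a sample has $y_i=1$ and would still be accepted with that bit set to zero. Then $f(y)\ge f(x^\circ)+w_i$. Since $z$ dominates $y$, and $g_i\mathbb P(|\Delta|\ge w_i)\le N$, we get
$$g_ip_i\langle S_1^0\rangle\le N_0/a_0. \tag{15}$$

*Case 1: $p_i<1/2$.* If $x_i=0$, then $s_jp_i\le r_i<1/2$ at age $j$. Lemma A.3(a) gives $g_is_jp_i\le N_j^0$. As $u_i>1/2$, the $j$th term of $\Theta_i$ is at most $\langle S_j^0N_j^0\rangle\le2\langle S_jN_j\rangle$.

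*Case 2: $p_i\ge1/2$.* Let $\Delta'=\sum_{l\ne i}w_l(z_l-x_l)$ at age $j$. Its law does not depend on $x_i$. When $x_i=0$, the sample has $y_i=1$ with probability at least $s_jp_i$. Applying (2) to the other bits gives $a_j^0\ge\frac1{16}s_jp_i\mathbb P(\Delta'>-w_i)$. When $x_i=1$, we have $\Delta\le\Delta'$, so $g_i\mathbb P(\Delta'\le-w_i)\le N_j^1$. Using $S_j^0\le S_j^1$, we obtain
$$g_ip_is_jS_j^0\le16g_ia_j^0S_j^0+p_iS_j^1N_j^1 .$$
Now $\sum_{j\ge1}a_j^0S_j^0\le S_1^0$ and $p_i\langle S_j^1N_j^1\rangle\le\langle S_jN_j\rangle$. Together with (15), this proves (14). ∎

### 6.4 Quiet Periods Produce Gain

Let $\Lambda\ge1/4$, and let $\sigma=\sigma(\Lambda)\le1$ be the scale that Lemma A.2 assigns to the weights $g$. Let $U$ be the number of times $t\in(t_0,t_K]$ with $\Phi(t)>\Lambda$.

**Lemma 6.5.** $\min\{\rho\sigma,\Lambda/n\}\,\mathbb E\,U\le C(1+\mathbf G+\mathbf N)$.

*Proof.* If $\Phi>\Lambda$, then (1) gives
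$$\sum_ig_i(1-r_i)\ge\Phi-2\varepsilon\ge3\Lambda/4. \tag{16}$$
Lemma A.3(b), with $h_i=b(1-r_i)$, shows that $N\ge c\Lambda/n$. This proves the claim for $\rho>1/4$. Assume from now on that $\rho\le1/4$.

Let $\delta$ be a small absolute constant. A time counted by $U$ is *quiet* if $N(t)\le\delta\sigma$. The expected number of the other times counted by $U$ is at most $\mathbf N/(\delta\rho\sigma)$. It remains to count the quiet times.

*Step 1: improvements at quiet times.* Call a bit *big* if $g_i\ge\sigma$. At a quiet time, Lemma A.3(b) gives $\min\{1,\sum_{\text{big}}r_i(1-r_i)\}\le8\delta$. Hence $\sum_{\text{big}}\min\{r_i,1-r_i\}\le1/16$.

Let $Y$ be the set of big bits with $r_i\le1/2$. By (16) and Lemma A.2,
$$\sum_{i\in Y}g_i\ge3\Lambda/4-\Lambda/4-1/16\ge\Lambda/4.$$
With probability at least $1-1/16-2\delta\ge1/2$, the clean sample vanishes on $Y$ and has $|\Delta|\le\sigma/2$. Switching on one bit $i\in Y$ multiplies the probability of such a sample by at least $b$, and gives $\Delta\ge g_i/2$. These events are disjoint for different $i$, so $N^+\ge\Lambda/(16n)$.

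Put $J(t)=\min\{F(t)-F(t+1),1\}$. By (2),
$$\frac{c\Lambda}{n}\,\mathbb E\,\#\{\text{quiet times}\}\le\mathbb E\sum_{t\text{ quiet}}J(t). \tag{17}$$

*Step 2: a pathwise bound on the improvements.* Define
$$v=\sum_{i\text{ not frozen}}g_i^2p_i(1-p_i),\qquad Z=\sum_{i\text{ heavy}}w_i\mathbf 1\{p_i>1/2\}+\sum_{i\text{ light}}w_ip_i .$$
The update rule gives $v(t+1)\ge(1-\rho)v(t)$. Lemma A.3(c) and (1) give $N\ge c\min\{v-4\varepsilon,1\}$. For small $\delta$ and $\varepsilon$, we therefore have $v\le1/100$ at quiet times, and $N\ge c$ whenever $v\ge1/20$.

Consider a quiet time. Except with probability $2v$, every heavy bit of $z$ equals $\mathbf 1\{p_i>1/2\}$. The light part of $f(z)$ has variance at most $v$, and its mean is within $4\varepsilon$ of the light part of $Z$. So $|f(z)-Z|\le1$ with probability greater than $1/2$. The same is true of $|\Delta|\le1$. Hence
$$|f(x(t))-Z(t)|\le2\qquad\text{at every quiet time.} \tag{18}$$

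Split the sequence of quiet times into *runs*. A new run begins whenever $v$ has exceeded $1/10$ since the previous quiet time. Each such gap contains at least $1/(2\rho)$ times with $v\ge1/20$. The expected number of runs is thus at most $1+C\mathbf N$.

Let $t'$ and $t''$ be the first and last times of a run. On $[t',t'']$ we have $v\le1/10$, and no pheromone moves by more than $1/4$ in one step. So no heavy pheromone crosses $1/2$. The increment of $Z$ is then
$$I(t)=\sum_{i\text{ light}}w_i\big(p_i(t+1)-p_i(t)\big).$$
By (18), the sum of $J$ over the run is at most
$$1+f(x(t''))-f(x(t'))\le5+\sum_{t'\le t<t''}I(t)^+.$$
Therefore
$$\mathbb E\sum_{t\text{ quiet}}J(t)\le C(1+\mathbf N)+\mathbb E\sum_{t_0\le t<t_K}I(t)^+\mathbf 1\{v(t)\le1\}. \tag{19}$$

*Step 3: movement of the light pheromones.* Let $t=t_k+j$ with $0\le j<H$. By (5),
$$I(t)^+\le\rho W_j^++B_j,\qquad W_j=\sum_{i\text{ light}}w_i\lambda_{ij}(x_i-p_i).$$
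Write $W_j^+=W_j+W_j^-$. Since $L_j-W_j$ is increasing with mean zero, and $W_j^-$ is decreasing, Harris' inequality gives
$$\langle S_{j+1}W_j^+\rangle\le\langle S_{j+1}L_j\rangle+\langle S_{j+1}\rangle\langle|W_j|\rangle. \tag{20}$$

Put $h_i=\lambda_{ij}p_iu_i$ for light bits, $h_i=0$ for heavy bits, and $V_j=\sum_iw_i^2h_i$. Whatever the incumbent is, (3) shows that $h_i\le r_i(1-r_i)$ at time $t$, and that $V_j\le v(t)$. So only ages with $V_j\le1$ contribute to the last sum in (19). This set of ages is determined by the base.

With $x'$ as in the proof of Lemma 6.3,
$$W_j=\mathbb E\Big[\sum_{i\text{ light}}w_i(x_i-x'_i)\,\Big|\,x\Big].$$
Under $x\sim\mathrm{Ber}(p)$, the variables $x_i-x'_i$ in this sum are independent, and take each of the values $\pm1$ with probability $h_i$. If $V_j\le1$, Jensen's inequality and Lemma A.3(d) give $\langle|W_j|\rangle\le CN(t)$, for every incumbent.

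Sum (20) over these ages and over $k<K$. The last term of (19) is then at most $\mathbf G+C(1+\mathbf N)$. Combining this with (17) completes the proof. ∎

### 6.5 Proof of Proposition 6.1

Let $\Lambda\ge1/4$, and suppose that $\Lambda<\Phi(t_0)\le3\Lambda$. Let $t'$ be the first later time with $\Phi(t')\le\Lambda$. Let $K^*$ be the first $k$ with $t_k\ge t'$, and let $K=\min\{K^*,k_{\max}\}$ for an integer $k_{\max}\ge1$.

By (7) and Lemmas 6.3 and 6.4,
$$\mathbf G+\mathbf N\le C(\Lambda+\varepsilon\mathbf N+\rho n^{-2}\mathbf T).$$
Fix $\varepsilon\le1/48$ small enough to absorb the term $C\varepsilon\mathbf N$ into the left side.

The expected wait for an acceptance after $t'$ is at most $\ell$, so $\mathbf T\le\mathbb E\,U+\ell+1$. Put $\mu=\min\{\rho\sigma,\Lambda/n\}$, and note that $\mu\ge\rho/(16n)$. Lemma 6.5 gives
$$\mu(\mathbf T-\ell-1)\le C(\Lambda+\rho n^{-2}\mathbf T).$$
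For $n\ge n_0$, the last term can also be absorbed. Letting $k_{\max}\to\infty$, we get
$$\mathbb E[t_{K^*}-t_0]\le C\Big(n+\frac{\Lambda}{\rho\sigma}+\ell\Big). \tag{21}$$

We check that $\Phi$ hardly rises between $t'$ and $t_{K^*}$. In epoch $K^*-1$, (1) and (3) give
$$\Phi(p^j)=\Phi(p)+(1-s_j)(d+d_j),\qquad d=\sum_{i\text{ not frozen}}g_i(p_i-x_i),\qquad|d_j|\le2\varepsilon .$$
Since $\Phi(t')\le\Lambda<\Phi(p)$, we have $d<2\varepsilon$. Hence $\Phi(t_{K^*})\le\Lambda+6\varepsilon\le3\Lambda/2$.

We can therefore repeat the argument with $\Lambda/2$ in place of $\Lambda$. Let $\Lambda$ run through the powers of two from $2^{\lceil\log_2n\rceil}$ down to $1/4$, skipping a value if $\Phi\le\Lambda$ already holds. By (21) and Lemma A.2, we reach a base with $\Phi\le3/8$ in expected time
$$O(n\log n+n/\rho+\ell\log n)=O(n\log n+n/\rho).$$

By Harris' inequality, the sample accepted at this base has all heavy bits equal to one with probability at least
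$$\prod_{i\text{ heavy}}p_i\ge(1-b)^n\Big(1-\frac{\Phi}{1-b}\Big)\ge\frac18 .$$
If this fails, we start again. The expected number of attempts is at most eight. ∎

## 7 Proof of Theorem 2.1

For bounded $n$ the claim is trivial, since each sample is optimal with probability at least $n^{-n}$. Let $n\ge\max\{n_0,1/\varepsilon\}$, and sort the weights in decreasing order.

Suppose that $m=0$, or that $F<w_m$. Let $m'=m+\lfloor\varepsilon n\rfloor$, or the last index if that is smaller. Put $\tau=n^2w_{m'}$. We first bring $F$ down to at most $n\tau$.

If $w_{m+1}<\tau$, this already holds. Otherwise, wait $\ell$ steps and divide all weights by $\tau$. The first $m$ bits are now frozen, and the bits after $m'$ are negligible. Proposition 6.1 yields an incumbent whose zeros all have original weight less than $\tau$.

In both cases we reach $F\le n\tau=n^3w_{m'}$. Proposition 5.1 then gives $F<w_{m'}$. The stage takes expected time $O(n\log n+n/\rho)$. After at most $\lceil2/\varepsilon\rceil$ stages, $F$ is below the smallest weight, so $F=0$. ∎

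## 8 Proof of Theorem 2.2

We use the epochs of Section 6.1, whose definition and monotonicity need no assumption on the weights. Here $t_0=0$. We write $|x|=\sum_ix_i$ and $|p|=\sum_ip_i$.

### 8.1 The Upper Bound

Let $\alpha(t)$ be the conditional probability that $f(y(t))\ge f(x(t))$. We first repeat an argument of Kötzing et al. (2011). Sort the weights in decreasing order, and put $x$ on level $m$ if $\sum_{i\le m}w_i\le f(x)<\sum_{i\le m+1}w_i$. Switching on the first zero of a string raises its level. This map is at most $n$-to-one, and it multiplies sampling probabilities by at least $1/n$. So the level of the incumbent rises with probability at least $\alpha(t)/(n^2+1)$, and
$$\mathbb E\sum_{t<T}\alpha(t)\le2n^3.$$

Consider all epochs up to and including the first one with an optimal incumbent. Their expected number is at most $2n^3$. The expected sum of $\alpha$ over them is at most $2n^3+1$. Let $\mathbf T\ge\mathbb E\,T$ be their expected total length, which is finite.

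Fix an integer $m\in[2,n]$ and an age $j\ge1$ with $1-s_j\ge n^{-4}$. Then $-\ln(1-s_j)\le5s_j\ln n$. Hence, for all integers $d\ge0$,
$$m\le s_jd+m\,n^{5m}(1-s_j)^d. \tag{22}$$

Let $x\sim\mathrm{Ber}(p)$, and obtain $x'$ by resampling each bit with probability $s_j$. For an increasing set $E$, let $\omega_d$ be the weight of $\mathbf 1_E$ in degree $d$ of its orthogonal expansion under $\mathrm{Ber}(p)$. The standard formulas for noise stability and total influence (O'Donnell 2014, Chapter 8) read
$$\sum_d\omega_d=\mathbb P(x\in E),\qquad\sum_dd\,\omega_d=\operatorname{Cov}(\mathbf 1_E,|x|),\qquad\sum_d(1-s_j)^d\omega_d=\mathbb P(x,x'\in E).$$

By exchangeability, $\mathbb P(x,x'\in E)\le2\,\mathbb P(x\in E,\ f(x')\ge f(x))$. The true sample dominates $x'$ with each bit zeroed with probability $b$. So the right side is at most $8\langle\mathbf 1_E\alpha_j\rangle$. Sum (22) against $\omega_d$, and integrate over the level sets of $S_j$. This gives
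$$m\langle S_j\rangle\le s_j\operatorname{Cov}(S_j,|x|)+8m\,n^{5m}\langle S_j\alpha_j\rangle. \tag{23}$$

By (3), the update leading to age $j$ raises the sum of pheromones by at least $\rho s_{j-1}(|x|-|p|)-\rho$. This sum stays in $[0,n]$, and all the covariances are non-negative. So the covariance terms in (23) have expected total at most $n/\rho+\mathbf T$.

Each epoch has at most $2n^{-4}/\rho$ ages $j\ge1$ with $1-s_j<n^{-4}$. Summing (23) therefore gives
$$(m-1)\mathbf T\le\frac n\rho+\frac{4m}{n\rho}+Cm\,n^{5m+3}.$$
Hence $\mathbb E\,T\le C\big(n/(m\rho)+n^{5m+3}\big)$. If $\rho\le n^{-20}$, take $m=\lfloor\ln(1/\rho)/(10\ln n)\rfloor$, so that $n^{5m+3}\le1/\rho$. If $n^{-20}<\rho\le1/n$, use Theorem 2.1. ∎

### 8.2 The Lower Bounds

Let $f$ be BinVal. Let $\iota_t$ be the first position at which $y(t)$ and $x(t)$ differ, or $n$ if they agree. Acceptance is decided by the bits up to $\iota_t$. Put
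$$\xi_t=\sum_{i\le\iota_t}|p_i(t)-x_i(t)|.$$
The summands are the flip probabilities, so $\mathbb P(\xi_t>1+\theta)\le e^{-\theta}$ for $\theta\ge0$. Taking $\theta=\ln(1/\rho)$, we get
$$\mathbb E\max_{0\le l\le t}s_l\xi_{t-l}\le1+\theta+\sum_ls_l\,\mathbb E(\xi_{t-l}-1-\theta)^+\le2+\ln(1/\rho). \tag{24}$$

By (3), the first $j'$ updates of an epoch raise the sum of pheromones by at most $\sum_{j<j'}\rho s_j(|x|-|p|+1)$. Fix $j$, put $t=t_k+j$, and let $\iota=\max\{\iota_{t_k},\dots,\iota_t\}$.

Generate $x\sim\mathrm{Ber}(p)$, together with samples from $p^1,\dots,p^j$. The data at different positions are independent. The event that $x$ is accepted, that $H>j$ and that $\iota=d$ depends only on the first $d$ positions. So positions beyond $\iota$ contribute zero to the expectation of $|x|-|p|$ on $\{H>j\}$.

For the other positions, suppose that $\iota=\iota_{t_k+l}$. Then
$$s_j\sum_{i\le\iota}|x_i-p_i|\le1+s_{j-l}\,\xi_{t_k+l}.$$
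For $l\ge1$ this follows from (3). For $l=0$ it holds because $x$ agrees with $x^\circ$ before position $\iota$. Summing over all steps and using (24), we obtain
$$\mathbb E|p(t)|\le n/2+\rho t\,\big(4+\ln(1/\rho)\big).$$

Take $t=\lceil4\,\mathbb E\,T\rceil+\lceil3/\rho\rceil$. With probability at least $3/4$, the optimum has by then been reinforced $\lceil3/\rho\rceil$ times, and all $p_i(t)\ge0.9$. Hence $\rho t(4+\ln(1/\rho))\ge n/6$. For $\rho\ge2^{-cn}$, this is the first lower bound.

For the second, write $y_i(t)=\mathbf 1\{U_{it}<p_i(t)\}$ with independent uniform variables $U_{it}$. Let $t^*=\lfloor(n\ln n)/8\rfloor$. If $U_{it}\ge\max\{b,s_t/2\}$ for all $t<t^*$, then bit $i$ of the incumbent is zero up to time $t^*$. These events are independent over $i$. When $\rho\ge4/\ln n$, each has probability at least $\exp(-2t^*/n-1/\rho)\ge n^{-1/2}$. Hence $\mathbb P(T>t^*)\ge1-e^{-\sqrt n}$. ∎

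## 9 Discussion

We have shown that the bound known for OneMax holds for all linear functions, and that it is optimal up to a logarithm of the memory length $1/\rho$. We have not removed this logarithm. It remains open whether every linear function is optimized in time $O(n\log n+n/(\rho\log(2/\rho)))$.

The argument uses the best-so-far rule in two ways: the deficit never increases, and the survival weights are monotone. Algorithms that reinforce the best sample of the current iteration lose the first property. It would be interesting to know whether the comparison of noise and gain in Lemma 6.3 extends to them.

## References

- Doerr, B. and Goldberg, L. A. (2013). Adaptive drift analysis. *Algorithmica* 65.
- Doerr, B. and Zheng, W. (2020). Sharp bounds for genetic drift in estimation of distribution algorithms. *IEEE Trans. Evol. Comput.* 24.
- Droste, S., Jansen, T. and Wegener, I. (2002). On the analysis of the (1+1) evolutionary algorithm. *Theoret. Comput. Sci.* 276.
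- Esseen, C.-G. (1966). On the Kolmogorov–Rogozin inequality for the concentration function. *Z. Wahrsch. Verw. Gebiete* 5.
- Gutjahr, W. J. and Sebastiani, G. (2008). Runtime analysis of ant colony optimization with best-so-far reinforcement. *Methodol. Comput. Appl. Probab.* 10.
- Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56.
- Kaufmann, M., Larcher, M., Lengler, J. and Zou, X. (2022). Self-adjusting population sizes for the (1,λ)-EA on monotone functions. arXiv:2204.00531.
- Kötzing, T., Neumann, F., Sudholt, D. and Wagner, M. (2011). Simple max-min ant systems and the optimization of linear pseudo-Boolean functions. *Proc. FOGA*, 209–218. arXiv:1007.4707.
- Neumann, F., Sudholt, D. and Witt, C. (2009). Analysis of different MMAS ACO algorithms on unimodal functions and plateaus. *Swarm Intelligence* 3.
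- Newman, C. M. (1980). Normal fluctuations and the FKG inequalities. *Comm. Math. Phys.* 74.
- O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.
- Stützle, T. and Hoos, H. H. (2000). MAX–MIN ant system. *Future Gener. Comput. Syst.* 16.
- Witt, C. (2013). Tight bounds on the optimization time of a randomized search heuristic on linear functions. *Combin. Probab. Comput.* 22.

## Appendix A. Technical Preliminaries

**Proposition A.1 (Harris 1960).** *Under $\mathrm{Ber}(p)$, any two increasing functions have non-negative covariance. Consequently, if $S$ is increasing and $\partial_i\phi\le c_i$ for all $i$, then*
$$\operatorname{Cov}(S,\phi)\le\operatorname{Cov}\Big(S,\sum_ic_ix_i\Big)=\sum_ic_ip_i(1-p_i)\,\mathbb E\,\partial_iS .$$

The consequence holds because $\sum_ic_ix_i-\phi$ is increasing.

**Lemma A.2 (Scales).** *Consider weights $0<d_1\le\dots\le d_n$, and let $0<\Lambda<4\sum_id_i$. Let $m(\Lambda)$ be the least $m$ with $d_1+\dots+d_m>\Lambda/4$. Put $\sigma(\Lambda)=\min\{d_{m(\Lambda)},\Lambda/4\}$. Then*
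$$\frac{\Lambda}{4n}\le\sigma(\Lambda)\le\frac\Lambda4,\qquad\sum_{i:\,d_i<\sigma(\Lambda)}d_i\le\frac\Lambda4,\qquad\sum_{l=0}^{k-1}\frac{2^{-l}\Lambda}{\sigma(2^{-l}\Lambda)}\le8(n+k).$$

**Lemma A.3 (Anti-Concentration).** *Let $z\sim\mathrm{Ber}(r)$, and let $\Delta$ be $f(z)$ minus a constant. Put $N=\mathbb E\min\{|\Delta|,1\}$ and $g_i=\min\{w_i,1\}$. Let $0\le h_i\le r_i(1-r_i)$ and $V=\sum_ig_i^2h_i$.*

*(a) For every $i$, $N\ge g_i\min\{r_i,1-r_i\}$.*

*(b) If $\sum_ih_i\le1$, then $N\ge\frac18\sum_ig_ih_i$.*

*(c) $N\ge c\min\{V,1\}$.*

*(d) Suppose that $V\le1$, and that $h_i=0$ whenever $w_i\ge1$. Let $\zeta_i\in\{-1,0,1\}$ be independent, with $\mathbb P(\zeta_i=1)=\mathbb P(\zeta_i=-1)=h_i$. Then $\mathbb E|\sum_iw_i\zeta_i|\le CN$.*

## Appendix B. Proofs for Lemmas

### B.1 Proof of Lemma A.2

The first two claims follow from the definition of $m(\Lambda)$. For the third, the weights with indices from $m(\Lambda/2)$ to $m(\Lambda)$ sum to more than $\Lambda/8$. Each is at most $d_{m(\Lambda)}$. Hence $\Lambda/\sigma(\Lambda)\le8(m(\Lambda)-m(\Lambda/2)+1)$, and the sum telescopes. ∎

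### B.2 Proof of Lemma A.3

For (a), condition on the other bits. The two possible values of $\min\{|\Delta|,1\}$ sum to at least $g_i$.

Put $\psi(\theta)=\sum_ih_i(1-\cos w_i\theta)$. The characteristic function of $\Delta$ has modulus
$$\prod_i\big(1-2r_i(1-r_i)(1-\cos w_i\theta)\big)^{1/2}\le e^{-\psi(\theta)}.$$
We also have
$$\min\{|\Delta|,1\}\ge1-e^{-|\Delta|}=\frac1\pi\int_{\mathbb R}\frac{1-\cos\Delta\theta}{1+\theta^2}\,d\theta.$$
Taking expectations gives
$$N\ge\frac1{2\pi}\int_{\mathbb R}\frac{\min\{\psi(\theta),1\}}{1+\theta^2}\,d\theta. \tag{25}$$

In (b) we have $\psi\le2$. So (25) gives $N\ge\frac14\sum_ih_i(1-e^{-w_i})\ge\frac18\sum_ig_ih_i$.

For (c), scale $h$ down so that $V\le1$. On $[-1,1]$ we have $1-\cos w_i\theta\le2g_i^2$, so $\psi\le2$ there. Also,
$$\int_{-1}^1(1-\cos w_i\theta)\,d\theta=2\Big(1-\frac{\sin w_i}{w_i}\Big)\ge\frac{g_i^2}4.$$
Restricting (25) to $[-1,1]$ gives $N\ge cV$.

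In (d), the characteristic function of $\sum_iw_i\zeta_i$ is $\prod_i(1-2h_i(1-\cos w_i\theta))$. It is at least $(1-2\psi(\theta))^+$. Moreover, $\psi(\theta)\le V\theta^2/2$. Using $|a|=\frac1\pi\int_{\mathbb R}(1-\cos a\theta)\theta^{-2}d\theta$, we obtain
$$\mathbb E\Big|\sum_iw_i\zeta_i\Big|\le\frac{2V}\pi+\frac4\pi\int_{|\theta|>1}\frac{\min\{\psi(\theta),1\}}{1+\theta^2}\,d\theta .$$
By (c) and (25), this is at most $CN$. ∎

### B.3 Proof of Lemma 5.2

Put $d_i=w_i(1-q_i)$. By Lemma A.2, the bits with $w_i\ge\sigma$ satisfy $\sum d_i\ge R-\Lambda/4>\Lambda/4$. We consider only these bits. By Jensen's inequality, it suffices to prove the bound with $X$ replaced by any conditional expectation of $X$.

*Case 1: those with $q_i\ge3/4$ satisfy $\sum d_i\ge\Lambda/8$.* Collect them into a set $Y$, one at a time, until $\sum_Y(1-q_i)\ge1/4$ or none is left. Then $\sum_Y(1-q_i)\le1/2$ and $\sum_Yd_i\ge\sigma/4$. With probability at least $1/2$, all bits of $Y$ equal one. On this event, the conditional expectation of $X$ given these bits is at least $\sigma/4$. Hence
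$$\mathbb E(X-\sigma/8)^+\ge\sigma/16\ge\Lambda/(64n).$$

*Case 2: the set $Y$ of those with $q_i<3/4$ satisfies $\sum_Yd_i\ge\Lambda/8$.* Here $d_i\ge\sigma/4$ on $Y$. Let $\theta=b/128$, so that $\theta\sum_Yd_i\le\Lambda/(64n)\le\sigma/16$.

Since $q_i\ge\theta$, we can write $z_i$ as the maximum of a $\mathrm{Ber}(\theta)$ variable $\chi_i$ and an independent bit. Then
$$\mathbb E[X\mid(\chi_i)_{i\in Y}]=\frac1{1-\theta}\sum_{i\in Y}d_i(\chi_i-\theta).$$
For each $i\in Y$, with probability at least $\theta/2$, the variable $\chi_i$ is the only one of these that equals one. The conditional expectation is then at least $d_i-\sigma/16\ge\sigma/8+d_i/4$. These events are disjoint, so
$$\mathbb E(X-\sigma/8)^+\ge\frac\theta8\sum_{i\in Y}d_i\ge\frac{c\Lambda}n .\qquad∎$$
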